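# A short proof that the $\mathfrak{sl}_2$ parafermion algebra is rational and $C_2$-cofinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Lam and Yamada proved by computer algebra that the parafermion vertex operator algebra $K(\mathfrak{sl}_2,k)$ is rational and $C_2$-cofinite for $k\le 6$, and determined its generators, simple modules and Zhu algebra. We give a proof by hand for all $k\ge2$. It uses no null fields, quantum Hamiltonian reduction, tensor categories or modular invariance.

## 1. Introduction

Fix an integer $k\ge2$, and let $e,h,f$ be the standard basis of $\mathfrak g=\mathfrak{sl}_2$. Let $V$ be the universal affine vertex operator algebra of level $k$, let $J$ be its maximal ideal, and put $L=V/J$. For $0\le l\le k$, let $L(l)$ be the integrable highest weight module whose top level has dimension $l+1$. For $m\equiv l \pmod 2$, put
$$\Omega(l,m)=\{v\in L(l): h_nv=m\delta_{n,0}v\ \text{ for } n\ge0\}.$$
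The parafermion algebra is $K=\Omega(0,0)\subset L$. The $K$-module $M^{i,j}$ of [DLY] is $\Omega(i,i-2j)$. Put
$$\Lambda=\{(l,m):1\le l\le k,\ -l<m\le l,\ m\equiv l \bmod 2\},\qquad |\Lambda|=k(k+1)/2 .$$
The conformal vector of $K$ and its weight three primary vector are
$$\omega=\tfrac1{2k(k+2)}\big(-kh_{-2}-h_{-1}^2+2ke_{-1}f_{-1}\big)\mathbf 1,$$
$$W=\big(k^2h_{-3}+3kh_{-2}h_{-1}+2h_{-1}^3-6kh_{-1}e_{-1}f_{-1}+3k^2e_{-2}f_{-1}-3k^2e_{-1}f_{-2}\big)\mathbf 1 .$$
One checks directly in $V$ that both are killed by $h_n$ for $n\geq0$. The involution $\theta:e\leftrightarrow f,\ h\mapsto-h$ fixes $\omega$ and negates $W$.

**Theorem.** *Let $k\ge2$.*

1. *$K$ is rational and $C_2$-cofinite.*
2. *The modules $\Omega(l,m)$, $(l,m)\in\Lambda$, are pairwise non-isomorphic and exhaust the simple $K$-modules. Zhu's algebra is $A(K)\cong\mathbb C^{k(k+1)/2}$.*
3. *$K$ is generated by $\omega$ and $W$, and is strongly generated by four vectors of weights $2,3,4,5$. If $k\ge3$, then $W$ alone generates $K$, and $\operatorname{Aut}K=\langle\theta\rangle$ has order two.*
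4. *$A(K)$ is generated by $[\omega]$ and $[W]$ for $k\le15$, but not for $k=16$.*

For $k\le6$ this contains the main result of [DLY], which is their Conjecture 4.6 in that range.

### Previous proofs

The proof in [DLY] uses machine-computed operator products, null fields of weights $8,9,10$, and Gröbner bases. Parts 1–3 have since been proved for every $k$.

* Dong, Lam, Wang and Yamada [DLWY] determined the generators.
* Arakawa, Lam and Yamada [ALY1] proved $C_2$-cofiniteness and part 2. They use the null fields of [DLY] and a further computer calculation. Adamović and Wang [AW] recently used the same null fields to classify highest weight modules at other levels.
* Rationality was proved in [ALY2] by identifying $K$ with a minimal series $W$-algebra and applying Arakawa's theorem [Ar].
* Dong and Ren [DR] deduced rationality from the orbifold theorems of Miyamoto [Mi] and Carnahan–Miyamoto [CM]. It also follows from [ALY1] and McRae's criterion [Mc, Corollary 5.19]. Both deductions are short, but [CM] and [Mc] rest on logarithmic tensor category theory and genus-one correlation functions.

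Riesen [Ri] has extended the orbifold theorem to all finite groups, using [Mc] for rationality. The preprint [Reg] also treats fixed-point subalgebras; I have not compared its method with the one here.

### What is new

The contribution is the proof. It uses no result about parafermion algebras and no general theorem on cosets or orbifolds. Its inputs are the standard facts in Section 2 and elementary commutative algebra.

The difficulty is that an abstract $K$-module is not known in advance to come from an $\widehat{\mathfrak{sl}}_2$-module. Three steps overcome this.

* Lemma 5 shows that the universal lowest weight module of the Heisenberg commutant in $V$ lies inside an induced $\widehat{\mathfrak{sl}}_2$-module.
* Lemma 1 gives a closed formula for a family of zero modes. It replaces the tables of operator products.
* Proposition 6 combines that formula with spectral flow and the Artin–Rees lemma to transfer complete reducibility from $L$ to $K$.

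Several ideas are borrowed. The vectors in Lemma 1 are essentially the coefficients of the product of two parafermion currents of [ZF]. Encoding derivatives by polynomial variables follows the functional models of [SF], and related bookkeeping appears in [Ri]. The embedding in Lemma 2 was proved by computer in [ALY1]. Sections 8.1 and 8.2 redo short calculations from [ALY1] and [DLWY], respectively.

## 2. Conventions and standard facts

For homogeneous $a$ write
$$Y(a,z)=\sum_n a_{(n)}z^{-n-1}=\sum_n a_nz^{-n-\operatorname{wt}a},$$
and extend $a\mapsto a_n$ linearly. Thus $a_{-d}$ raises degree by $d$ even when $a$ is not homogeneous. We write $\partial$ for the translation operator.

A vector in a weak module over a vertex operator algebra $U$ is **lowest** if it is killed by $a_n$ for all $a\in U$ and $n>0$. An admissible module is an $\mathbb N$-graded weak module. *Rational* means that every admissible module is semisimple. We put $R_U=U/C_2(U)$.

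Let $H\subset V$ be the Heisenberg subalgebra generated by $h$, and let $N$ be its commutant. Put $I=J\cap N$. A superscript $0$ on $V,J,L$ denotes the kernel of $h_0$.

**(F1) Associativity** [LL, §4.5]. For a vector $v$ in a weak $U$-module and homogeneous $a,b\in U$, we have $a_mb_nv=c_{m+n}v$ for some $c\in\operatorname{span}\{a_{(i)}b\}$. Hence, for an ideal $U'\subseteq U$, the space $U'v=\operatorname{span}\{a_nv:a\in U',\,n\in\mathbb Z\}$ is a submodule, and $U'$ acts as zero on $Uv/U'v$.

**(F2) Heisenberg modules** [FLM, §1.7]. Let $E$ be a subspace of a weak $V$-module killed by all $h_n$, $n>0$. Then $\mathbb C[h_{-1},h_{-2},\dots]\otimes E$ embeds in the module, and $E$ consists of exactly those vectors in the image that are killed by all $h_n$, $n>0$. Moreover,
$$V^0=H\otimes N,\quad J^0=H\otimes I,\quad K=N/I,\quad L(l)=\bigoplus_m\mathbb C[h_{-1},h_{-2},\dots]\otimes\Omega(l,m).$$

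**(F3) Integrable modules** [FZ, DLM1]. The ideal $J$ is generated by the singular vector $e_{-1}^{k+1}\mathbf 1$. Every weak $L$-module is a direct sum of modules $L(l)$.

**(F4) Spectral flow** [Li2]. Let $M$ be a weak $V$-module and $t\in\mathbb Z$. There is a weak module $M^t$ on the same space in which $e_n,f_n,h_n$ act as $e_{n+t},\ f_{n-t},\ h_n+kt\delta_{n,0}$. Its vertex operators are $Y(\Delta(z)a,z)$, where
$$\Delta(z)=z^{th_0/2}\exp\Big(-\frac t2\sum_{n>0}\frac{h_n}{n}(-z)^{-n}\Big).$$
In particular, spectral flow does not change the action of $N$.

**(F5) Zhu's algebras** [Z, DLM2, Li3]. Let $U$ be of CFT type. On lowest vectors, $a_0$ depends only on $[a]\in A(U)$. We have $\dim A(U)\le\dim R_U$. If $U$ is rational, then $A(U)$ is semisimple, and its simple modules are the top levels of the simple $U$-modules. Homogeneous vectors whose classes generate $R_U$ strongly generate $U$.

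**(F6) Duality** [FHL, §5; Li1]. The graded dual $M'=\bigoplus M_n^*$ of an admissible module is admissible. The dual of a simple ordinary module is simple. A simple $U$ of CFT type with $U_1=0$ has a nondegenerate invariant bilinear form.

We also filter $V$ by the **length** of PBW monomials. The associated graded algebra $\operatorname{gr}V$, with product induced by $a_{(-1)}b$, is the polynomial ring in the $\partial^ie,\partial^ih,\partial^if$. For $b^i\in\{e,h,f\}$, the definition of the vertex operators gives
$$\big(b^1_{-j_1-1}\cdots b^r_{-j_r-1}\mathbf 1\big)_{-d}=\sum_{n_1+\dots+n_r=d}\ \prod_i\binom{n_i-1}{j_i}\;{:}\,b^1_{-n_1}\cdots b^r_{-n_r}{:}\tag{1}$$
on every weak module. The normal ordering only permutes the factors, moving nonnegative modes to the right.

## 3. Zero modes

Let $X$ be the level $k$ module for $\widehat{\mathfrak g}$ generated by a vector $x$ subject only to $e_nx=h_nx=f_nx=0$ for $n>0$. By the PBW theorem,
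$$X=\mathcal U(\widehat{\mathfrak g}_{<0})\otimes \mathcal U(\mathfrak g).$$
The algebra $\mathcal U(\mathfrak g)$ acts on the right and commutes with $\widehat{\mathfrak g}$. The module $X$ is graded by degree and by **charge**, the number of $e$'s minus the number of $f$'s.

Let $X_d$ be the part of degree $d$ and charge zero. Let $T=\mathbb C[h,ef]$ be the centralizer of $h$ in $\mathcal U(\mathfrak g)$, a commutative polynomial ring. The charge components of $\mathcal U(\mathfrak g)$ are $e^jT$ and $f^jT$, so $X_d$ is a finitely generated right $T$-module.

Write $x^t$ for $x$ regarded as a vector of $X^t$. Spectral flow preserves the degree of a charge zero monomial. Hence (1) gives $a_{-d}x^t\in X_d$ for $a\in V^0$. In particular, each $x^t$ is lowest for $V^0$.

For $a\in V^0$, define $\bar a\in T$ by $a_0x=x\bar a$. By (1),
$$\overline{b^1_{-j_1-1}\cdots b^r_{-j_r-1}\mathbf 1}=(-1)^{j_1+\dots+j_r}\,b^r\cdots b^1.\tag{2}$$
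By (F1), $B=\{\bar a:a\in N\}$ is a subalgebra of $T$. Formula (2) gives
$$\gamma:=2k(k+2)\,\bar\omega=k(ef+fe)-h^2,\qquad \overline W=h(k^2-h^2-3\gamma).\tag{3}$$
So $T=\mathbb C[h,\gamma]$, and $h$ satisfies a monic cubic over $\mathbb C[\gamma,\overline W]\subseteq B$. Consequently **$B$ is Noetherian, and $T$ and all the $X_d$ are finitely generated $B$-modules.**

For $n\ge0$, let $\beta^n=e_{1-n}f_{-1}\mathbf 1$, which has weight $n$. Let $u^n\in N$ be its image under the projection $H\otimes N\to N$ that kills $H_{>0}\otimes N$.

**Lemma 1.** *For every polynomial $p$, the algebra $B$ contains*
$$\Theta(p)=k\,p(h)+ef\,\big(p(h-k)-p(h)\big)+fe\,\big(p(h+k)-p(h)\big).$$
*More precisely, $\overline{u^n}=\Theta(p_n)$, where $p_n(h)=\binom{-h/k}{n}$.*

*Proof.* We have $e_nf_{-n}x=x(h+nk)$ for $n>0$. Summing over $n$, the degree zero part of $(z-1)^2e(z)f(1)x$ is
$$x\,(z-1)^2\Big(\frac{fe}z+\frac h{z-1}+\frac k{(z-1)^2}\Big)=x\big(k+ef\,(z-1)+fe\,(z^{-1}-1)\big).$$
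In $X^t$ this expression is multiplied by $z^t$. Now use the operator product expansion
$$\sum_{n\ge0}Y(\beta^n,w)y^n=\big((z-w)^2e(z)f(w)\big)\big|_{z=w+y}.$$
It yields
$$(\beta^n)_0\,x^t=x\Big[k\tbinom tn+ef\Big(\tbinom{t+1}n-\tbinom tn\Big)+fe\Big(\tbinom{t-1}n-\tbinom tn\Big)\Big].$$

On the other hand, $\beta^n-u^n$ is a sum of vectors $h_{-j_1-1}\cdots h_{-j_r-1}c$ with $r\ge1$ and $c\in N$. By (F4), the zero mode of such a vector sends $x^t$ to $(-1)^{\sum j_i}x(h+kt)^r\bar c$.

We thus have two elements of $T[t]$ that agree at every integer $t$, so they are equal. Substituting $t=-h/k$ gives $\overline{u^n}=\Theta(p_n)$. The $p_n$ span $\mathbb C[h]$. ∎

## 4. $C_2$-cofiniteness

The image of $V^0$ in $R_V=\mathbb C[e,h,f]$ is $P=\mathbb C[h,s]$, where $s=k\,ef$. For $n\ge2$ put
$$g_n=h^n-nh^{n-2}s.$$

**Lemma 2.** *The map $R_N\to P$ is injective. Its image $R$ has a basis consisting of $1$ and the $g_2^{\,j}g_n$ with $j\ge0$, $n\ge2$. For $n\geq2$, the image of $u^n$ is a nonzero multiple of $g_n$.*

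*Proof.* The algebra $\operatorname{gr}V^0$ is generated by the $\partial^ih$ and the $\partial^ie\,\partial^jf$. Modulo the ideal generated by $\partial(\operatorname{gr}V^0)$, we have $\partial^ih\equiv0$ for $i>0$ and $\partial^ie\,\partial^jf\equiv(-1)^j(\partial^{i+j}e)f$. Therefore
$$(\partial^ie\,f)(\partial^je\,f)\equiv(-1)^j(\partial^ie\,f)(e\,\partial^jf)=(-1)^j(\partial^ie\,\partial^jf)(ef)\equiv(\partial^{i+j}e\,f)(ef).$$
The space $C_2(V^0)$ is spanned by the $(\partial a)_{(-1)}b$ with $a,b\in V^0$. Induction on length now shows that $R_{V^0}$ is spanned by the $h^i$ and the $h^i(\beta^2)^j\beta^n$, $n\ge2$. Setting $h=0$ in $R_{V^0}=\mathbb C[h]\otimes R_N$, we see that $R_N$ is spanned by $1$ and the $(u^2)^ju^n$.

By (2), the image in $P$ of a vector $a$ of weight $n$ is the degree $n$ PBW symbol of $\bar a$. Since $ef-fe=h$, the element $\Theta(h^n)$ has PBW degree at most $n$. For $n\geq 2$ its symbol is $-k(n-1)g_n$. So $u^n$ maps to a nonzero multiple of $g_n$.

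Finally, the $g_2^{\,j}g_n$ of a fixed weight are linearly independent, because they vanish to the distinct orders $n-2$ along $h=0$. ∎

**Proposition 3.** *$K$ is $C_2$-cofinite.*

*Proof.* By Lemma 2, $R_K=R/\mathfrak i$, where $\mathfrak i$ is the image of $I$. We have $P=\mathbb C[h,g_2]$ and $h^3-3g_2h+2g_3=0$. Hence $P$ and $R$ are finite over $\mathbb C[g_2,g_3]$.

Since $J^0=H\otimes I$, the ideal $\mathfrak iP$ contains the image of $J^0$. In particular, it contains the images of $f_{-1}^{k+1}e_{-1}^{k+1}\mathbf 1$ and $f_0^{k+1}e_{-1}^{k+1}\mathbf 1$. The first is $(s/k)^{k+1}$. The second is congruent to $(k+1)!\,(-h)^{k+1}$ modulo $s$. So the only prime of $P$ containing $\mathfrak i$ is $(h,s)$.

By lying-over, the finitely generated algebra $R/\mathfrak i$ has only one prime. It is therefore finite-dimensional. ∎

## 5. The modules $\Omega(l,m)$

**Lemma 4.** *Each $\Omega(l,m)$ is simple, and $\Omega(l,m)\cong\Omega(k-l,m\pm k)$. Each is isomorphic to exactly one module with label in $\Lambda$, and has a one-dimensional top level.*

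*Proof.* Consider the vector of $h_0$-weight $-l$ in the top level of $L(l)$. In $L(l)^1$ it is killed by $e_0$ and $f_1$ and has weight $k-l$. Thus $L(l)^1\cong L(k-l)$, and (F4) gives the stated isomorphisms.

We may therefore reduce $m$ modulo $2k$ so that $-l<m\le2k-l$. Then either $(l,m)$ or $(k-l,m-k)$ lies in $\Lambda$. For $(l,m)\in\Lambda$, the top level of $\Omega(l,m)$ is the weight $m$ line $\mathbb Cv_{l,m}$ in the top level of $L(l)$.

Let $0\ne v\in\Omega(l,m)$. By (F1), $L(l)=Lv$. So the $h_0$-eigenspace of eigenvalue $m$ is $L^0v=\mathbb C[h_{-1},h_{-2},\dots]Kv$. By (F2), $Kv=\Omega(l,m)$, which proves simplicity.

For $(l,m)\in\Lambda$ and $a\in N$, the operator $a_0$ acts on $v_{l,m}$ by the value of $\bar a$ at
$$h=m,\qquad ef=\tfrac14\big((l+1)^2-(m-1)^2\big)>0.\tag{4}$$
So the isomorphism class of $\Omega(l,m)$ determines the functional sending $p$ to the value of $\Theta(p)$ at (4). This functional is a linear combination of the evaluations at $m-k$, $m$ and $m+k$, and the first has the nonzero coefficient $ef$. Evaluations at distinct points are linearly independent. Hence the leftmost point of the support determines $m$, and its coefficient then determines $l$. ∎

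## 6. The vector $x$ is universal

**Lemma 5.** *Let $a\in N$ and $d\ge0$. If $a_{-d}x=0$, then $a_{-d}v=0$ for every lowest vector $v$ of every weak $N$-module $M$.*

*Proof.* **Step 1: relations valid on all lowest vectors.** Define $D$ on $V$ by $Db=\partial b+(\operatorname{wt}b)b$ for homogeneous $b$. Then
$$(Db)_{-n}=n\,b_{-n},\qquad [D,b_{(-1)}]=(Db)_{(-1)},\qquad \frac{\partial^jb}{j!}=\binom{D-\operatorname{wt}b}{j}b.$$
Let $G(\xi)=\binom{\xi}{d+1}$. Its roots $0,1,\dots,d$ are simple. Let $O$ be the span of the vectors
$$(D-d)b\quad\text{and}\quad\big(G(D)b\big)_{(-1)}c\qquad(b,c\in V^0).$$

We claim that $o_{-d}$ kills every lowest vector of every weak $V^0$-module, for all $o\in O$. This is clear for vectors of the first kind. For the second kind, take $b$ homogeneous. Vandermonde's identity gives
$$o=(G(D)b)_{(-1)}c=\sum_{i=0}^{d+1}\binom{\operatorname{wt}b}{i}b_{(i-d-2)}c .$$
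This sum stops at $i=d+1$, whereas the Jacobi identity involves the full sum
$$b\circ c=\sum_{i\ge0}\binom{\operatorname{wt}b}{i}b_{(i-d-2)}c .$$
So **in the definition of $O$, the vectors of the second kind are to be completed to $b\circ c$**, extended bilinearly, and the claim is made for this $O$. The added terms are products $b_{(n)}c$ with $n\ge0$, whose length is less than the sum of the lengths of $b$ and $c$. Thus $b\circ c$ has leading term $(G(D)b)\,c$ in $\operatorname{gr}V$. The Jacobi identity gives
$$(b\circ c)_{-d}=\sum_{i\ge0}(-1)^i\binom{-d-2}{i}\big(b_{-d-1-i}\,c_{i+1}-(-1)^dc_{-d-1-i}\,b_{i+1}\big),$$
which kills lowest vectors. This proves the claim.

It now suffices to prove:

$(*)$ *If $a\in V^0$ and $a_{-d}x^t=0$ for all $t\in\mathbb Z$, then $a\in O$.*

Indeed, by (F4) the vector $a$ of the lemma satisfies this hypothesis. The claim then applies to the lowest vector $\mathbf 1\otimes v$ of the $V^0$-module $H\otimes M$.

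We prove $(*)$ by induction on the length $\ell$ of $a$. Elements of $O$ satisfy the hypothesis of $(*)$, so it is enough to show that $a\in O$ modulo vectors of smaller length.

**Step 2: polynomial notation.** For $b\in\{e,h,f\}$ and a polynomial $p$, put $b[p]=(p(D)b)_{(-1)}$. Then $b[p]=b_{-j-1}$ when $p(\xi)=\binom{\xi-1}{j}$. For $0\le r\le\ell/2$, let
$$\mathcal P_r=\mathbb C[\xi_1,\dots,\xi_{\ell-2r},\ \eta_1,\dots,\eta_r,\ \zeta_1,\dots,\zeta_r].$$
Define a linear map $\mathcal P_r\to V^0$, $\phi\mapsto\langle\phi\rangle$, by
$$\Big\langle\prod p_i(\xi_i)\prod p_i'(\eta_i)\prod p''_i(\zeta_i)\Big\rangle=\prod h[p_i]\prod e[p'_i]\prod f[p''_i]\,\mathbf 1 .$$
Modulo smaller length, $a=\sum_r\langle\phi_r\rangle$, where each $\phi_r$ is symmetric in each of the three sets of variables.

Let $\sigma$ be the sum of all the variables. Let $\mathfrak r\subseteq\mathcal P_r$ be the ideal generated by
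$$\sigma-d,\qquad G(\xi_i),\qquad G(\eta_i+\zeta_j)\qquad\text{for all } i,j.$$
If $\phi\in\mathfrak r$, then $\langle\phi\rangle\in O$ modulo smaller length. To see this, let $\psi$ be a monomial. We have $\langle(\sigma-d)\psi\rangle=(D-d)\langle\psi\rangle$. Next, $\langle G(\eta_i+\zeta_j)\psi\rangle$ equals $b\circ c$ modulo smaller length, where $b\in V^0$ consists of the $i$th $e$-factor and the $j$th $f$-factor of $\langle\psi\rangle$, and $c\in V^0$ consists of the other factors. For $G(\xi_i)\psi$, take $b$ to be the $i$th $h$-factor.

It remains to show that $\phi_r\in\mathfrak r$.

**Step 3: membership in $\mathfrak r$ is tested at integer points.** Let $\mathcal P'$ be the subring generated by the $\xi_i$ and the $\eta_i+\zeta_j$. It contains the generators of $\mathfrak r$. Let $C$ be the quotient of $\mathcal P'$ by those generators. The algebra $C$ is generated by finitely many roots of $G$. Since $G$ has simple roots, $C$ is a finite, possibly empty, product of copies of $\mathbb C$.

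If $r=0$, then $\mathcal P_r/\mathfrak r=C$. If $r>0$, then $\mathcal P_r$ is the polynomial ring $\mathcal P'[\eta_1]$, so $\mathcal P_r/\mathfrak r=C[\eta_1]$. A zero of $\mathfrak r$ with $\eta_1\in\mathbb Z$ has all coordinates in $\mathbb Z$. In both cases, a polynomial lies in $\mathfrak r$ as soon as it vanishes at all integer zeros of $\mathfrak r$.

**Step 4: spectral flow detects every integer zero.** Let $(\xi,\eta,\zeta)$ be an integer zero. Then $\xi_i\ge0$, $\eta_i+\zeta_j\ge0$ and $\sigma=d$. Put $t=\min_i\eta_i$, or $t=0$ if $r=0$. Then $\eta_i\ge t$ and $\zeta_j\ge-t$ for all $i,j$.

The module $X^t$ has a PBW basis consisting of ordered monomials in
$$h_{-n}\ (n\ge0),\qquad e_{-n}\ (n\ge t),\qquad f_{-n}\ (n\ge-t),$$
applied to $x^t$. All other modes of $e,h,f$ kill $x^t$. In particular,
$$\prod h_{-\xi_i}\prod e_{-\eta_i}\prod f_{-\zeta_i}\;x^t$$
is a basis vector of length $\ell$.

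Reordering a product of $\ell$ modes changes it only by shorter products. So by (1), the coefficient of this basis vector in $a_{-d}x^t$ is a positive integer times $\phi_r(\xi,\eta,\zeta)$. By hypothesis it is zero. Step 3 now gives $\phi_r\in\mathfrak r$. ∎

## 7. Rationality

**Proposition 6.** *Let $a\in N$ and $d\ge0$. Suppose that $a_{-d}v_{l,m}=0$ for all $(l,m)\in\Lambda$. Then $a_{-d}v=0$ for every lowest vector $v$ of every weak $K$-module.*

*Proof.* Put
$$\Phi=\{b_{-d}x:b\in N\},\qquad\Psi=\{c_{-d}x:c\in I\},\qquad\mathfrak a=\{\bar c:c\in I\}.$$
It suffices to show that $a_{-d}x\in\Psi$. Indeed, if $a_{-d}x=c_{-d}x$ with $c\in I$, then Lemma 5 gives $a_{-d}v=c_{-d}v=0$.

**Step 1: reduction to finitely many eigenvalues of $h$.** We have $(b_{-d}x)\bar c=b_{-d}c_0x$. By (F1), $\mathfrak a$ is an ideal of $B$, the space $\Phi$ is a $B$-submodule of $X_d$, and $\Phi\mathfrak a\subseteq\Psi$. The Artin–Rees lemma gives an $n$ such that
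$$\Phi\cap X_d\,\mathfrak a^n\subseteq\Phi\mathfrak a .$$
The space $B/\mathfrak a$ is a quotient of $A(K)$, so it is finite-dimensional by Proposition 3 and (F5). Since $B$ is Noetherian and $T$ is finite over $B$, the space $T/\mathfrak a^nT$ is finite-dimensional too. So $\mathfrak a^nT$ contains a polynomial $\mu(h)=\prod_{\lambda\in S}(h-\lambda)^\nu$, for some finite set $S\subset\mathbb C$ and some $\nu\geq1$. Therefore
$$\Phi\cap X\mu(h)\subseteq\Psi.\tag{5}$$

**Step 2: after spectral flow, $h_0$ acts on the generator as a zero mode from $N$.** For $\lambda\in\mathbb C$, let $t(\lambda)$ be the integer with $0\le\operatorname{Re}\lambda+kt(\lambda)<k$. Note that $t(\lambda\pm k)=t(\lambda)\mp1$. Form the weak $V$-module
$$Q=\bigoplus_{\lambda\in S}\big(X/X(h-\lambda)^\nu\big)^{t(\lambda)},$$
and let $q\in Q$ be the sum of the images of $x$. By (F4) and the Chinese remainder theorem, $Q\cong X/X\mu(h)$ as an $N$-module, with $q$ corresponding to the image of $x$.

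Choose a polynomial $p$ such that
$$p(h)\equiv h+kt(\lambda)\pmod{(h-\lambda)^\nu}\qquad\text{for all }\lambda\in S\cup(S+k)\cup(S-k).$$
Then $h_0q=q\,p(h)$. Also $p(h\pm k)\equiv p(h)$ modulo $\mu(h)$, so $\Theta(p)\equiv k\,p(h)$ modulo $\mu(h)T$. By Lemma 1 there is $b\in N$ with $\bar b=\Theta(p)/k$, and then
$$h_0q=b_0q .$$
For $c\in I$ it follows that $h_0c_jq=c_jb_0q\in Iq$. Thus $Iq$ is stable under $h_0$. It is also killed by $h_j$ for $j>0$. Since $J^0=H\otimes I$, we obtain
$$J^0q\subseteq\mathbb C[h_{-1},h_{-2},\dots]\,Iq.\tag{6}$$

**Step 3: complete reducibility for $L$.** The quotient $Vq/Jq$ is a weak $L$-module. By (F2), (F3) and Lemma 4, it is a direct sum of $K$-modules $\Omega(l,m)$ with $(l,m)\in\Lambda$. The image of $q$ is lowest for $K$. By (F1), a lowest vector of a simple module lies in its top level. So the hypothesis on $a$ gives $a_{-d}q\in Jq$.

The module $Q$ inherits the charge grading of $X$, and $q$ has charge zero. Taking charge zero parts gives $a_{-d}q\in J^0q$. The vector $a_{-d}q$ is killed by $h_j$ for $j>0$, so (6) and (F2) give $a_{-d}q\in Iq$.

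Taking degree $d$ parts in $X/X\mu(h)$, we find $c\in I$ with $(a-c)_{-d}x\in X\mu(h)$. By (5), $a_{-d}x\in\Psi$. ∎

### Proof of parts 1 and 2

Call an admissible $K$-module **standard** if it is a graded direct sum of modules $\Omega(l,m)$, each with its top level in degree $0$. Graded submodules and graded quotients of standard modules are standard.

Put $v_*=\sum v_{l,m}\in\bigoplus_{\Lambda}\Omega(l,m)$. Let $v$ be a lowest vector of a weak $K$-module. By (F1) and Proposition 6, the submodule $K(v_*,v)$ is the graph of a surjective homomorphism $Kv_*\to Kv$. Hence every admissible module generated by its degree zero part is standard. With Lemma 4, this classifies the simple modules.

We finish with the usual duality argument (compare [DLTYY]). A standard module has the form $\bigoplus_\Lambda\Omega(l,m)\otimes E_{l,m}$. Its graded dual is $\bigoplus_\Lambda\Omega(l,m)'\otimes E_{l,m}^*$, which is again standard.

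Let $M=\bigoplus_{n\ge0}M_n$ be admissible. Let $Z\subseteq M'$ be the submodule generated by $M_0^*$, which is standard. Its annihilator $Z^\perp\subseteq M$ vanishes in degree zero. The quotient $M/Z^\perp$ embeds in $Z'$, so it is standard and is generated in degree zero. Therefore
$$M=KM_0+Z^\perp,$$
and $KM_0$ is semisimple. Repeat the argument with $Z^\perp$, shifting its grading by one. After $n+1$ steps, $M_n$ lies in a sum of semisimple submodules. So $M$ is semisimple, and $K$ is rational.

Finally, (F5) and Lemma 4 give $A(K)\cong\mathbb C^{\Lambda}$. Together with Proposition 3, this proves parts 1 and 2. ∎

## 8. Generators

### 8.1 Strong generators

Let $R'=\mathbb C[g_2,g_3,g_4,g_5]\subseteq R$. The identities
$$4s^2=g_2^2-g_4,\qquad 6hs^2=g_2g_3-g_5,$$
$$2s^3=3g_2s^2-g_2^3+g_3^2,\qquad hs^3=g_2\cdot hs^2-g_3s^2$$
show that $R'$ contains $s^j$ and $hs^j$ for all $j\ge2$. Since $P=\mathbb C[g_2,s]+h\,\mathbb C[g_2,s]$, it contains $s^2P$. As $g_mg_n\equiv g_{m+n}$ modulo $s^2P$, we get $R'=R$.

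By Lemma 2 and (F5), the vectors $u^2,u^3,u^4,u^5$ strongly generate $N$, and hence $K$.

The vectors $\omega,W,W^4,W^5$ defined in [DLY] serve equally well. From their defining formulas, $\omega$ and $W$ map to nonzero multiples of $g_2$ and $g_3$, while $W^4$ and $W^5$ map to
$$2(16k+17)s^2-(11k+6)g_2^2\qquad\text{and}\qquad 2(64k+107)hs^2-2(19k+12)g_2g_3 .$$

### 8.2 Generation by $\omega$ and $W$

Let $U\subseteq V^0$ be the subalgebra generated by $h,\omega,W$. We show by induction on $i+j$ that $U$ contains $e_{-i}f_{-j}\mathbf 1$ for all $i,j\geq1$. The formulas for $\omega$, $\partial\omega$ and $W$ give this for $i+j\le3$.

Assume it for $i+j\le n+1$. Put $\beta=e_{-n-1}f_{-1}\mathbf 1$ and work modulo $U$. Applying $\partial$ to the vectors with $i+j=n+1$ gives
$$e_{-i}f_{-j}\mathbf 1\equiv(-1)^{j-1}\tbinom n{j-1}\beta\qquad(i+j=n+2).$$
So it suffices to show that $\beta\in U$. Apply the operator
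$$(e_{-2}f_{-1}\mathbf 1)_{-1}=\sum_{j\ge0}j\,e_{-1-j}f_j-\sum_{i\ge0}(i+1)f_{-1-i}e_i$$
to $b=e_{-n}f_{-1}\mathbf 1$. The only contributions come from
$$e_{-1-j}f_jb\equiv(2+nk\,\delta_{j,n})\beta\quad(0\le j\le n),\qquad f_{-1}e_0b\equiv-2(n+1)\beta,\qquad f_{-2}e_1b\equiv-nk\beta .$$
The result lies in $U$ and is congruent to $(n+2)(n+1+nk)\beta$. So $\beta\in U$.

Thus $U$ contains lifts of the generators of $\operatorname{gr}V^0$, and $U=V^0=H\otimes N$. Since $U$ is the tensor product of $H$ with the subalgebra generated by $\omega$ and $W$, these two vectors generate $N$, and hence $K$.

### 8.3 Generation by $W$, and automorphisms

Let $k\ge3$. Then $J$ vanishes in weights at most $3$. Counting PBW monomials in $V^0=H\otimes N$ gives
$$K_0=\mathbb C\mathbf 1,\qquad K_1=0,\qquad K_2=\mathbb C\omega,\qquad K_3=\mathbb C\partial\omega\oplus\mathbb CW.$$
The involution $\theta$ negates $W$ and fixes all vectors of lower weight. So $\omega_nW=0$ for $n>0$, and $W$ is orthogonal to $\partial\omega$ for the form in (F6). Nondegeneracy forces $(W,W)\ne0$, so $W_3W$ is a nonzero multiple of $\mathbf 1$.

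Now $\omega_2W_1W=3W_3W\ne0$. Hence $W_1W$ is a nonzero multiple of $\omega$, and $W$ generates $K$.

An automorphism preserves $\mathbb CW=K_3\cap\ker\omega_1$ and fixes $W_3W$. It therefore sends $W$ to $\pm W$, and so equals $1$ or $\theta$. This proves part 3. ∎

### 8.4 Generators of Zhu's algebra

The classes $[\omega]$ and $[W]$ generate $A(K)\cong\mathbb C^\Lambda$ exactly when their values separate the points of $\Lambda$. By (3) and (4), we must compare the pairs $(\gamma,w)$, where
$$\gamma=\tfrac12\big(kl(l+2)-(k+2)m^2\big),\qquad w=m(k^2-m^2-3\gamma).$$
If $m=l$, then $\gamma=l(k-l)$ and $w=(k-2l)\gamma$. These pairs are distinct for $1\le l\le k$. If $m\ne l$, then $|m|\le l-2$, and so
$$\gamma\ge4k+(l-2)(3k-l+2).\tag{7}$$

Let $k\le15$, and suppose that distinct labels $(l,m)$ and $(l',m')$ give the same pair. Since $\gamma$ and $m$ determine $l$, we have $m\ne m'$. Equality of the values of $w$ then gives
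$$3\gamma=k^2-(m^2+mm'+m'^2)<15k .$$
By (7), the only label with $m\neq l$ and $\gamma<5k$ is $(2,0)$, for which $\gamma=4k$. So one label is $(2,0)$ and the other has $m=l$. But $l(k-l)\le k^2/4<4k$, a contradiction.

For $k=16$, the labels $(2,0)$ and $(8,8)$ both give $(\gamma,w)=(64,0)$. (I recall this coincidence from [ALY1].) This proves part 4. ∎
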